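\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Gap Stability for Open Chains]{A Short Proof of Gap Stability\\ for Open Chains of Spins and Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Moon and Nachtergaele that the spectral gap of a frustration free open chain with local topological quantum order survives weak perturbations. We differentiate the Hamiltonian along the spectral flow. The derivative is already a sum of quasi-local terms that commute with the ground state projection, and a telescoping sum bounds it by the unperturbed Hamiltonian. The same proof covers spins and fermions, and it needs no rate of decay in the topological order condition.
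\end{abstract}

\section{Introduction}

A gapped ground state phase is expected to tolerate any perturbation that is weak per site, however large the system. For frustration free models with local topological quantum order (LTQO), this was established by Bravyi, Hastings and Michalakis \cite{BHM,BH} for commuting interactions and by Michalakis and Zwolak \cite{MZ} without commutativity. Moon and Nachtergaele \cite{MN} obtained the result for spin and fermion chains with open boundary conditions. Later developments include \cite{NSY2,NSY3,Hayden}. Cluster expansions \cite{Yarotsky} and Lie--Schwinger iterations \cite{FP,DFPR} give other proofs for special classes, such as perturbations of product states and of the AKLT chain. The purpose of this note is to prove the main theorem of \cite{MN} from first principles by a much shorter argument.

The closest earlier proofs are those of \cite{BH,MZ,MN,NSY2}. We keep their outline, which consists of the spectral flow \cite{HW,BMNS}, a relative bound, and a continuity argument. Most of their length goes into two decompositions, and we need neither.

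The first decomposition rewrites the conjugated Hamiltonian as the unperturbed one plus small terms that commute with the ground state projection. It requires transforming and filtering every term of the Hamiltonian, including the unperturbed ones, and then showing that the resulting differences are small and local. In \cite{MN} this is Theorem 3.1, whose proof is referred to \cite{Young}. We replace it by the one-line identity \eqref{eq:derivative} for the \emph{derivative} of the conjugated Hamiltonian, in which only the terms of the perturbation are transformed. The second decomposition turns the commuting terms into a strictly local interaction that annihilates the local ground states. That interaction is then estimated by partitioning the lattice and summing over configurations of excited boxes \cite[Section 3.3]{MN}. We replace both steps by the telescoping sum \eqref{eq:telescope}, whose terms need not be local. All the quasi-locality that remains to be checked follows from one Gr\"onwall estimate, proved in the Appendix.

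Several ingredients are borrowed. Filtering an observable so that it commutes with the ground state projection is an idea of Kitaev and Hastings, see \cite{Kitaev,BH}. The complementary part is a commutator with the Hamiltonian, a fact familiar from adiabatic theory \cite{BDF}. The continuity argument, the use of nested ground state projections, and the application of LTQO to the square of an observable come from \cite{BH,MZ}. Our weighted norms are of the type used in \cite{MO}, and the Appendix is a variant of the usual proof of the Lieb--Robinson bound \cite{LR,NS}. None of these works is invoked in the proofs.

\section{Setting and Main Result}

\subsection{Notations}

Let $\La=[a,b]\subset\zz$ be a finite interval. For $x\in\La$, put $b_x(n)=\{y\in\La:|x-y|\le n\}$ and $r_x=\min\{x-a,b-x\}$. Until Section \ref{sec:fermions} we consider spins, and $\A_X=\bigotimes_{x\in X}M_d(\mathbb{C})$ is the algebra of observables in $X$. The eigenvalues of a self-adjoint $A\in\A_\La$, repeated according to multiplicity, are $\lambda_1(A)\le\lambda_2(A)\le\cdots$.

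For $n\ge0$, let $E_{x,n}:\A_\La\to\A_{b_x(n)}$ be the trace preserving conditional expectation, that is, the normalized partial trace. For $n<0$, set $E_{x,n}=0$. A \emph{weight} is a non-decreasing function $w$ on $\zz$ with $w(n)=1$ for $n\le0$ and $w(n+r)\le w(n)w(r)$. We measure localization near $x$ by the norm
\begin{equation*}
\norm{A}_{x,w}=\max_{n\in\zz}\,w(n)\norm{A-E_{x,n}A}\ \ge\ \norm{A}.
\end{equation*}
When $w(n)=(1+n)^p$ for $n\ge0$, we write $\norm{A}_{x,p}$.

\subsection{Assumptions}\label{sec:assumptions}

An interaction assigns a self-adjoint element of $\A_Z$ to each finite nonempty set $Z$. The unperturbed interaction $\eta$ satisfies $\eta(Z)\ge0$, and its local Hamiltonians are $H_X=\sum_{Z\subset X}\eta(Z)$. As in \cite{MN}, we assume that there are $R,M,\gamma_0>0$ with the following properties.
\begin{enumerate}
\item \textbf{Range and strength}: $\norm{\eta(Z)}\le M$, and $\eta(Z)=0$ if $\diam Z>R$.
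\item \textbf{No frustration}: $\ker H_X\ne\{0\}$ for every finite interval $X$.
\item \textbf{Local gap}: if $X$ is an interval with $\diam X\ge R$, then $H_X$ has no spectrum in $(0,\gamma_0)$.
\end{enumerate}
Let $P_X\in\A_X$ be the projection onto $\ker H_X$. Since $\eta\ge0$, we have $P_Y\le P_X$ whenever $X\subset Y$.

The perturbation may depend on $\La$, and it has a bulk part and an edge part:
\begin{equation*}
H_\La(\ep)=H_\La+\ep\sum_{Z\subset\La}\Phi^{\Int}(Z)+\ep\,\Phi^D_\La .
\end{equation*}
Here $\Phi^\Int$ is an interaction on $\La$ and $\Phi^D_\La\in\A_\La$ is self-adjoint. We assume that, uniformly in $\La$,
\begin{equation}\label{eq:perturbation}
\norm{\Phi^\Int}_F:=\sup_{x,y}\frac{1}{F(|x-y|)}\sum_{Z\ni x,y}\norm{\Phi^\Int(Z)}\le M_\Int,
\qquad \norm{\Phi^D_\La}\le M_D ,
\end{equation}
where $0<F(r)\le Le^{-Kr^s}$ for some $L,K>0$ and $s\in(0,1]$.

In \cite{MN}, the perturbation is supported on balls, $\Phi^D_\La$ collects those centered at sites with $r_x<D$, and $F(r)=Le^{-h(r)}(1+cr)^{-\kappa}$ with $h(r)\ge Kr^s$. This is a special case of the above, with the same $M_\Int$ and $M_D$.

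\subsection{Local topological quantum order}

Let $\omega_\La(A)=\tr(P_\La A)/\tr P_\La$. The LTQO condition asks for a function $\Omega$, independent of $\La$ and decreasing to $0$, such that
\begin{equation}\label{eq:LTQO}
\norm{P_{b_x(n)}(A-\omega_\La(A))P_{b_x(n)}}\le\Omega(n-k)\norm{A}
\qquad\text{for } 0\le k\le n\le r_x,\ A\in\A_{b_x(k)}.
\end{equation}
The definition in \cite{MN} also constrains radii $n>r_x$, which we will not need. Fix an integer $\ell\ge1$ with $\Omega(\ell)\le1/2$. Only the case $n-k=\ell$ of \eqref{eq:LTQO} will be used.

\subsection{The main result}

The gap $\gamma(H_\La(\ep))$ is the distance from the eigenvalues that issue from $0$ at $\ep=0$ to the remaining eigenvalues.

\begin{theorem}[Stability of the ground state gap]\label{thm:main}
Assume the conditions of Section \ref{sec:assumptions} and LTQO. There is a constant $C_*$, depending only on $M,R,\gamma_0,K,s$ and $\ell$, for which the following holds with $m=C_*LM_\Int$. If $\diam\La>\max\{2D,R\}$ and
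\begin{equation*}
0\le\ep<\ep(\gamma_0):=\min\Big\{1,\frac{\gamma_0}{m+2M_D}\Big\},
\end{equation*}
then
\begin{equation*}
\gamma(H_\La(\ep))\ge\gamma_0-(m+2M_D)\ep>0 .
\end{equation*}
\end{theorem}

This contains \cite[Theorem 3.11]{MN}. There it is assumed that $\Omega(n)\le n^{-\nu}$ with $\nu>4$, so one may take $\ell=2$. The constant $m$ of \cite{MN} is the product of an unspecified constant depending on $M,R,\gamma_0,K,s$, a series whose sum exceeds $L$, and $\norm{\eta}_F+M_\Int$. With $C_*$ as that constant, our $m$ is the smaller one. The statements of \cite{MN} on higher gaps and on fermions are recovered in Proposition \ref{prop:higher} and Theorem \ref{thm:fermions}.

\section{Stability of the gap in spin chains}\label{sec:spins}

Fix $\La$ and abbreviate $H=H_\La$, $P=P_\La$ and $\omega=\omega_\La$. We may assume $H\ne0$. The letter $C$ stands for constants that depend only on $M,R,\gamma_0,K,s$ and $\ell$.

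\subsection{The bulk perturbation}

The edge part moves each eigenvalue by at most $\ep M_D$, so we set it aside until the end. Let $\Psi=\Phi^\Int/(LM_\Int)$, with $\Psi=0$ if $M_\Int=0$, and define
\begin{equation*}
V_x=\sum_{Z:\,\min Z=x}\Psi(Z),\qquad V=\sum_{x\in\La}V_x,\qquad H_t=H+tV\quad(0\le t\le1).
\end{equation*}
By \eqref{eq:perturbation}, the norms of the terms of $V_x$ with $\diam Z=r$ add up to at most $e^{-Kr^s}$. For the weight $u(n)=e^{Kn^s/2}$, $n\ge0$, it follows that, for all $x$ and $y$,
\begin{equation}\label{eq:input}
\norm{V_x}_{x,u}\le C,\qquad
\sum_{Z:\,\min Z\le y<\max Z}u(\diam Z)\,\norm{\eta(Z)+t\Psi(Z)}\le C .
\end{equation}
Let $N=\tr P$ and $g(t)=\lambda_{N+1}(H_t)-\lambda_N(H_t)$. The function $g$ is continuous, and $g(0)\ge\gamma_0$.

\subsection{The derivative along the spectral flow}

Choose a real Schwartz function $f$ such that $\hat f(\lambda)=\int f(\theta)e^{i\theta\lambda}d\theta$ equals $1$ at $\lambda=0$ and vanishes for $|\lambda|\ge\gamma_0/2$. With $\tau_\theta(A)=e^{i\theta H_t}Ae^{-i\theta H_t}$, define the self-adjoint operators
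\begin{equation*}
Y_x(t)=\int f(\theta)\,\tau_\theta(V_x)\,d\theta,\qquad
S_x(t)=\int f(\theta)\int_0^\theta\tau_{\theta'}(V_x)\,d\theta'\,d\theta,\qquad S=\sum_x S_x .
\end{equation*}
The spectral flow is the unitary solution of $U'(t)=iS(t)U(t)$ with $U(0)=1$. The fundamental theorem of calculus gives $i[H_t,S_x]=Y_x-V_x$, and therefore
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\,U^*H_tU=U^*\big(V+i[H_t,S]\big)U=\sum_xW_x(t),\qquad W_x:=U^*Y_xU .
\end{equation}

\begin{proposition}\label{prop:flow}
For all $x\in\La$ and $t\in[0,1]$:
\begin{enumerate}
\item $\norm{W_x(t)}_{x,6}\le C$;
\item if $g\ge\gamma_0/2$ on $[0,t]$, then $[W_x(t),P]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:input} and Lemma \ref{lem:LR}, $\norm{\tau_\theta(V_x)}_{x,u}\le Ce^{v|\theta|}$ with $v\le C$. Hence
\begin{equation*}
\norm{(1-E_{x,n})\tau_\theta(V_x)}\le C\min\{1,\,e^{v|\theta|}/u(n)\}.
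\end{equation*}
The right side is at most $Cu(n)^{-1/2}$ unless $u(n)<e^{2v|\theta|}$, and in that case $n\le C|\theta|^{1/s}$. So $\norm{\tau_\theta(V_x)}_{x,9}\le C(1+|\theta|)^{9/s}$. Since $f$ is a Schwartz function, $\norm{Y_x}_{x,9}+\norm{S_x}_{x,9}\le C$.

Now write $S=\sum_x\sum_{n\ge0}(E_{x,n}-E_{x,n-1})S_x$. The term with index $(x,n)$ is supported in $b_x(n)$ and has norm at most $C(1+n)^{-9}$. At most $2n$ balls of radius $n$ contain a given pair of neighbors. Thus $S$ satisfies the hypothesis of Lemma \ref{lem:LR} for the weight $(1+n)^6$, with
\begin{equation*}
J\le C\sum_{n\ge0}2n(1+2n)^6(1+n)^{-9}\le C.
\end{equation*}
Apply that lemma to $t'\mapsto U(t')W_x(t)U(t')^*$, which equals $Y_x(t)$ at $t'=t$ and $W_x(t)$ at $t'=0$.

(2) On $[0,t]$, the spectral projection onto the $N$ lowest eigenvalues is a smooth function of the coupling. It commutes with each $Y_x$, because the matrix element of $Y_x$ between eigenvectors with eigenvalues $\lambda$ and $\mu$ contains the factor $\hat f(\lambda-\mu)$. Consequently the corresponding spectral projection $\Pi$ of $\widetilde H=U^*H_tU$ commutes with each $W_x$. By \eqref{eq:derivative}, it also commutes with $\widetilde H'$. Differentiating $[\widetilde H,\Pi]=0$ then gives $[\widetilde H,\Pi']=0$, and so $[\Pi,\Pi']=0$. Every differentiable family of projections satisfies $\Pi'=[\Pi,[\Pi,\Pi']]$. Hence $\Pi$ is constant and equal to $P$.
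\end{proof}

\subsection{The relative form bound}

Write $P_n=P_{b_x(n)}$ when the site $x$ is fixed. We first extend LTQO to quasi-local observables. The decay comes from iterating the condition at the single scale $\ell$.

\begin{lemma}\label{lem:LTQO}
If $B\in\A_\La$ and $0\le n\le r_x$, then
$\norm{P_n(B-\omega(B))P_n}\le C(1+n)^{-6}\norm{B}_{x,6}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. Replacing $B$ by $E_{x,k}B$ changes the left side by at most $2(1+k)^{-6}\norm{B}_{x,6}$. Put
\begin{equation*}
B_0=E_{x,k}B-\omega(E_{x,k}B),\qquad B_j=P_{k+j\ell}B_{j-1}P_{k+j\ell}\quad\text{for } 1\le j\le q:=\lfloor(n-k)/\ell\rfloor .
\end{equation*}
Then $B_j\in\A_{b_x(k+j\ell)}$, and $\omega(B_j)=0$ because $P\le P_{k+j\ell}$. So \eqref{eq:LTQO} gives $\norm{B_j}\le\frac12\norm{B_{j-1}}$. As the projections are nested, $\norm{P_nB_0P_n}=\norm{P_nB_qP_n}\le2^{1-q}\norm{B}\le C(1+n)^{-6}\norm{B}$.
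\end{proof}

\begin{proposition}\label{prop:form}
Suppose that the operators $W_x$, $x\in\La$, are self-adjoint, commute with $P$, and satisfy $\norm{W_x}_{x,6}\le1$. Then
\begin{equation*}
\pm\sum_{x\in\La}\big(W_x-\omega(W_x)\big)\le C(1+H).
\end{equation*}
\end{proposition}

\begin{proof}
Fix $x$ and let $A=W_x-\omega(W_x)$, so that $\norm{A}_{x,6}\le2$. For $E=E_{x,n}$ we have $(1-E)(A^2)=(1-E)(A^2-(EA)^2)$, which gives $\norm{A^2}_{x,6}\le16$. Let $0\le n\le r_x$. Since $A$ commutes with $P$,
\begin{equation*}
\omega(A^2)\le\norm{PAP}^2\le\norm{P_nAP_n}^2 .
\end{equation*}
Lemma \ref{lem:LTQO}, applied to $A^2$ and to $A$, therefore yields
\begin{equation}\label{eq:AP}
\norm{AP_n}^2=\norm{P_nA^2P_n}\le\omega(A^2)+C(1+n)^{-6}\le C(1+n)^{-6}.
\end{equation}

Let $Q_n=1-P_n$ for $n\ge R$, and $Q_n=0$ for $n<R$. These projections increase with $n$, and the local gap gives $\gamma_0Q_n\le H_{b_x(n)}$ for $n\le r_x$. Set $A_n=Q_nAQ_n$. Then $A_0=0$, so
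\begin{equation}\label{eq:telescope}
A=(A-A_{r_x})+\sum_{n=1}^{r_x}(A_n-A_{n-1}).
\end{equation}
We have $\norm{A-A_n}\le2\norm{A(1-Q_n)}\le C(1+n)^{-3}$, by \eqref{eq:AP} if $n\ge R$ and trivially otherwise. Thus the self-adjoint operator $A_n-A_{n-1}=Q_n(A_n-A_{n-1})Q_n$ lies between $-Cn^{-3}Q_n$ and $Cn^{-3}Q_n$. It follows that
\begin{equation*}
\pm A\le C(1+r_x)^{-3}+C\sum_{n=1}^{r_x}n^{-3}H_{b_x(n)} .
\end{equation*}
Now sum over $x$. Each value of $r_x$ occurs at most twice. Moreover $\sum_xH_{b_x(n)}\le(2n+1)H$, because each term $\eta(Z)\ge0$ belongs to at most $2n+1$ of the balls. Both resulting series converge.
\end{proof}

\subsection{The spectral gaps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $g\ge\gamma_0/2$ on $[0,t]$, where $t\le1$. Integrate \eqref{eq:derivative} and use Propositions \ref{prop:flow} and \ref{prop:form}. With $e(t)=\int_0^t\sum_x\omega(W_x(t'))\,dt'$ and a constant $C_0\ge1$, we obtain
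\begin{equation*}
\pm\big(U(t)^*H_tU(t)-H-e(t)\big)\le C_0t\,(1+H).
\end{equation*}
If also $C_0t\le1$, the min-max principle gives
\begin{equation}\label{eq:eigenvalues}
|\lambda_j(H_t)-e(t)-\lambda_j(H)|\le C_0t\,\big(1+\lambda_j(H)\big)\qquad\text{for all } j.
\end{equation}
Taking $j=N$ and $j=N+1$, we find
\begin{equation}\label{eq:gap}
g(t)\ge(1-C_0t)\gamma_0-2C_0t=\gamma_0-\tfrac12C_*t,\qquad C_*:=2C_0(2+\gamma_0).
\end{equation}

Let $t_*=\gamma_0/C_*$, and note that $t_*<1/C_0\le1$. If $g$ took the value $\gamma_0/2$ in $[0,t_*)$, then \eqref{eq:gap} would apply at the first such point and give $g>\gamma_0/2$ there. By continuity, $g>\gamma_0/2$ throughout $[0,t_*)$. Hence \eqref{eq:eigenvalues} and \eqref{eq:gap} hold for all $t<t_*$.

Finally, let $\ep<\ep(\gamma_0)$ and $t=\ep LM_\Int=\ep m/C_*<t_*$. Then $H_\La(\ep)=H_t+\ep\Phi^D_\La$, so
\begin{equation*}
\lambda_{N+1}(H_\La(\ep))-\lambda_N(H_\La(\ep))\ge g(t)-2M_D\ep\ge\gamma_0-(m+2M_D)\ep>0 .
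\end{equation*}
This holds on the whole interval $[0,\ep(\gamma_0))$. The eigenvalues issuing from $0$ therefore remain the $N$ lowest ones, and the left side equals $\gamma(H_\La(\ep))$.
\end{proof}

The estimate \eqref{eq:eigenvalues} controls the rest of the spectrum as well.

\begin{proposition}\label{prop:higher}
In the situation of Theorem \ref{thm:main}, suppose that $\lambda_{j+1}(H)\le T$ and $\lambda_{j+1}(H)-\lambda_j(H)\ge\gamma$. Then
\begin{equation*}
\lambda_{j+1}(H_\La(\ep))-\lambda_j(H_\La(\ep))\ge\gamma-2\big(m(1+T)+M_D\big)\ep .
\end{equation*}
\end{proposition}

\begin{proof}
Use \eqref{eq:eigenvalues} for $j$ and $j+1$, together with $C_0t\le m\ep$ and $\norm{\Phi^D_\La}\le M_D$.
\end{proof}

\section{Stability of the gap in fermion chains}\label{sec:fermions}

Now let $\A_X$ be the CAR algebra over $X$, with $\A_\La$ acting on Fock space. An observable is \emph{even} if it is fixed by the parity automorphism. The condition called $\zz_2$-LTQO in \cite{MN} requires \eqref{eq:LTQO} for even $A$ only. Our proof applies directly, without a Jordan--Wigner transformation.

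\begin{theorem}\label{thm:fermions}
Suppose that $\eta$, $\Phi^\Int$ and $\Phi^D_\La$ are even and satisfy the conditions of Section \ref{sec:assumptions}, and that $\eta$ has $\zz_2$-LTQO. Then the conclusions of Theorem \ref{thm:main} and Proposition \ref{prop:higher} hold.
\end{theorem}

\begin{proof}
As in \cite{NSYf}, let $E_{x,n}$ again be the trace preserving conditional expectation onto $\A_{b_x(n)}$. It commutes with the parity automorphism, since the latter preserves both the trace and $\A_{b_x(n)}$. All operators constructed in Section \ref{sec:spins} are therefore even, and in particular \eqref{eq:LTQO} is applied to even observables only. The tensor product structure enters only in Lemma \ref{lem:LR}, where we use that a term of the generator supported in $Z$ commutes with $\A_X$ when $X\cap Z=\emptyset$. This remains true for even terms.
\end{proof}

\section{Appendix: propagation in a weighted norm}

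The following Lieb--Robinson bound was used twice in Proposition \ref{prop:flow}, once for the dynamics and once for the spectral flow. Its simple form is due to the fact that an interval has only two boundary bonds.

\begin{lemma}\label{lem:LR}
Let $w$ be a weight, and let $G(t)=\sum_{Z\subset\La}G_Z(t)$, where $G_Z(t)\in\A_Z$ is self-adjoint and continuous in $t$ (and even, in the case of fermions). Suppose that
\begin{equation*}
\sum_{Z:\,\min Z\le y<\max Z}w(\diam Z)\,\norm{G_Z(t)}\le J\qquad\text{for all } y \text{ and } t.
\end{equation*}
Then every solution of $A'(t)=i[G(t),A(t)]$ satisfies $\norm{A(t_1)}_{x,w}\le e^{8J|t_1-t_0|}\norm{A(t_0)}_{x,w}$.
\end{lemma}

\begin{proof}
Reversing time if necessary, assume $t_0\le t_1$. Fix $n\ge0$ and let $E=E_{x,n}$. Write $G=G^0+G^\partial$, where $G^\partial$ contains the terms for which $Z$ meets both $b_x(n)$ and its complement.

The map $E$ commutes with $[G^0,\cdot\,]$. For $Z\subset b_x(n)$ this is the bimodule property of $E$. For $Z$ disjoint from $b_x(n)$ we have $[G_Z,EA]=0$, and also $E[G_Z,A]=0$, since $\tr(B[G_Z,A])=\tr([B,G_Z]A)=0$ for all $B\in\A_{b_x(n)}$. Hence $X=A-EA$ solves
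\begin{equation*}
X'=i[G^0,X]+i(1-E)[G^\partial,A].
\end{equation*}
The first term generates a unitary conjugation, so Duhamel's formula gives
\begin{equation*}
\norm{X(t_1)}\le\norm{X(t_0)}+2\int_{t_0}^{t_1}\norm{[G^\partial(t),A(t)]}\,dt .
\end{equation*}
A set $Z$ of diameter $r$ that occurs in $G^\partial$ is disjoint from $b_x(n-r)$. Therefore
\begin{equation*}
\norm{[G_Z,A]}=\norm{[G_Z,A-E_{x,n-r}A]}\le\frac{2\norm{G_Z}\norm{A}_{x,w}}{w(n-r)}\le\frac{2w(r)\norm{G_Z}\norm{A}_{x,w}}{w(n)} .
\end{equation*}
Each such $Z$ crosses one of the two boundary bonds of $b_x(n)$, so $\norm{[G^\partial,A]}\le4J\norm{A}_{x,w}/w(n)$. We conclude that
\begin{equation*}
w(n)\norm{A(t_1)-E_{x,n}A(t_1)}\le\norm{A(t_0)}_{x,w}+8J\int_{t_0}^{t_1}\norm{A(t)}_{x,w}\,dt .
\end{equation*}
This also holds for $n<0$, because $\norm{A(t)}$ is constant. Take the maximum over $n$ and apply Gr\"onwall's inequality.
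\end{proof}

\end{document}
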